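\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\newcommand{\de}{\backslash}
\newcommand{\dv}{{\rm div}}
\title{\bf Integral Biflows in Seymour Graphs\\ at the Cost of a Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph with two source-sink pairs is a Seymour graph if, whatever the integral capacities, some integral biflow has value equal to the capacity of a bicut. Ding, Tao, Yang and Zang showed how to find such a biflow in $O(n^3+m^2)$ time, where $n$ and $m$ are the numbers of vertices and edges. We reduce this task to a constant number of undirected maximum flow computations and linear additional work. The problem contains the maximum flow problem, so this is best possible up to a constant factor. It gives running time $O(nm)$, and $m^{1+o(1)}$ for polynomially bounded capacities. The input need not be a Seymour graph: on any network the algorithm returns either an integral biflow and a bicut of the same value, or Seymour's forbidden structure. We also allow each commodity its own demand and its own weight. The cut condition then fails to be sufficient by a wide margin, but we show that the problem on Seymour graphs is still solvable in strongly polynomial time.

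\vskip 4mm
\noindent {\bf MSC 2020 subject classification.} Primary: 90C27, 05C21, 05C85, 68Q25.

\noindent {\bf Key words.} Biflow, bicut, maximum flow, certifying algorithm, structure.
\end{abstract}

\section{Introduction}

For a single commodity, network flow theory offers all that one could ask for: a min-max relation, integral optimal solutions, and algorithms that by now run in almost linear time. A second commodity destroys integrality, and with it tractability. Seymour determined the undirected graphs in which integrality survives. This paper determines how much computation the second commodity costs in those graphs.

Let $G=(V,E)$ be a simple graph with four distinct {\em terminals} $s_1,t_1,s_2,t_2$, and let $c:E\to\mathbb Z_+$ be a capacity function. We put $n=|V|$ and $m=|E|$. We assume that no nonterminal vertex is isolated, so $n=O(m)$, and we count an arithmetic operation as one step. For a function $\alpha$ and a set $X$, the sum of $\alpha$ over $X$ is written $\alpha(X)$.

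A {\em biflow} gives nonnegative weights to the $s_1$-$t_1$ paths and the $s_2$-$t_2$ paths, so that the paths through any edge $e$ weigh at most $c(e)$ in total. If the $s_i$-$t_i$ paths have total weight $k_i$, we say that the biflow {\em ships} $(k_1,k_2)$ and has {\em value} $k_1+k_2$. A {\em bicut} is an edge set meeting all these paths.

By a theorem of Hu \cite{Hu}, the largest value of a biflow equals the smallest capacity of a bicut. Rothschild and Whinston \cite{RW} obtained an integral optimum under an Euler condition. Without such a condition, finding a maximum integral biflow is $NP$-hard, by Even, Itai and Shamir \cite{EIS}. The case in which $G+\{s_1t_1,s_2t_2\}$ is planar was treated by Lomonosov \cite{L} and by Korach and Penn \cite{KP}.

Following Ding, Tao, Yang and Zang \cite{DTYZ}, call $G$ a {\em Seymour graph} if for every $c$ some integral biflow has value equal to the capacity of a bicut. A {\em frame} in $G$ consists of a cycle $C$ and four vertex-disjoint paths, called {\em legs}, such that
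\begin{itemize}
\item each leg starts at a terminal and meets $C$ in its last vertex only (it may be a single vertex); and
\item the legs of $s_1,s_2,t_1,t_2$ reach $C$ in this cyclic order.
\end{itemize}
A frame is an {\em obstruction} if $C$ misses at least one of $s_1,t_1$ and at least one of $s_2,t_2$. Neither notion changes when $s_i$ and $t_i$ are interchanged. If the edges of an obstruction get capacity $1$ and all other edges capacity $0$, then every integral biflow has value at most $1$, while every bicut has capacity at least $2$. The smallest obstruction, a $4$-cycle with pendant edges at two adjacent vertices, is the forbidden minor in Seymour's characterization, which can be stated as follows (see also \cite[Theorem 71.2]{Sch}).

\begin{theorem}[Seymour \cite{S77}]\label{sey}
$G$ is a Seymour graph if and only if it contains no obstruction.
\end{theorem}

Truemper \cite{Tr} gave polynomial algorithms in the more general setting of matroids with the max-flow min-cut property. Ding et al.\ \cite{DTYZ} designed a combinatorial algorithm that finds a maximum integral biflow in a Seymour graph in $O(n^3+m^2)$ time; to our knowledge this is the best bound so far. It first computes a description of the graph in terms of plane graphs and $3$-sums. We show that much less structure is enough. A {\em flow call} is the computation of an integral maximum flow in an undirected network. All networks on which we make calls have $O(n)$ vertices, $O(m)$ edges and integral capacities of size $O(c(E))$.

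\begin{theorem}\label{main}
Given an arbitrary network $(G,c)$, one can find, with $O(1)$ flow calls and $O(m)$ further time, either an obstruction, or an integral biflow and a bicut whose capacity equals the value of the biflow.
\end{theorem}

If $s_2$ and $t_2$ are isolated, then $G$ is a Seymour graph and a biflow is just an $s_1$-$t_1$ flow. So Theorem \ref{main} says that {\em maximizing an integral biflow in a Seymour graph is linear-time equivalent to the undirected maximum flow problem}. The proof uses neither Theorem \ref{sey}, which it reproves, nor the structure theorem of \cite{DTYZ}. The maximum flow algorithms of Orlin \cite{O} and King, Rao and Tarjan \cite{KRT}, and that of van den Brand et al.\ \cite{B} (a deterministic version of \cite{CKL}), give the following bounds.

\begin{corollary}
A maximum integral biflow in a Seymour graph can be found in $O(nm)$ time. It can also be found deterministically in $m^{1+o(1)}\log \Gamma$ time, where $\Gamma\ge2$ bounds the capacities.
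\end{corollary}

The first bound is smaller than $n^3+m^2$ by a factor of at least $\sqrt n$ for every $m$, and by a factor of order $n$ for sparse and for dense graphs. Our method also recognizes Seymour graphs in linear time (Corollary \ref{recog}).

Theorem \ref{main} gives no control over how the value is divided between the commodities. One would like to know which pairs $(k_1,k_2)$ can be shipped integrally. Theorem \ref{sey} does not answer this: there are Seymour graphs in which $(N,N)$ can be shipped fractionally, although every integral biflow satisfies $2k_1+3k_2\le 4N$ (see Section 5).

The missing ingredient turns out to be Mader's path packing problem for three terminals. A {\em triflow} between three vertices gives nonnegative integral weights, within the capacities, to the paths that join two of them and avoid the third. A {\em triflow call} computes a triflow of maximum total weight. It includes a flow call as a special case, and it takes strongly polynomial time by a theorem of Iwata and Yokoi \cite{IY}.

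\begin{theorem}\label{main2}
Given an arbitrary network $(G,c)$, demands $r_1,r_2\in\mathbb Z_+$ and weights $w_1,w_2\in\mathbb Z_+$, one can find, with $O(1)$ triflow calls and $m^{1+o(1)}$ further time, either an obstruction, or an integral biflow that maximizes $w_1k_1+w_2k_2$ subject to $k_1\le r_1$ and $k_2\le r_2$.
\end{theorem}

In particular, the integral two-commodity flow problem with prescribed demands is solvable in strongly polynomial time on Seymour graphs. Conversely, the problem in Theorem \ref{main2}, restricted to Seymour graphs, is as hard as finding the maximum weight of a triflow (Theorem \ref{converse}). Unlike Theorem \ref{main}, this result relies on a general integer programming routine.

Section 2 gives a linear-time decomposition of Seymour graphs. Section 3 collects the flow routines that we need. Theorems \ref{main} and \ref{main2} are proved in Sections 4 and 5, respectively.

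\section{Structural Description}

Put $T_i=\{s_i,t_i\}$ and $T=T_1\cup T_2$. For a path $P$, we write $P[a,b]$ for its subpath between $a$ and $b$, and use a round bracket to exclude an end. A {\em bridge} of $G$ is either an edge with both ends in $T$, or a component of $G\de T$ together with its edges to $T$. The terminals in a bridge are its {\em feet}.

Let $J$ be a graph with two pairs of vertices $(u_1,v_1)$ and $(u_2,v_2)$, where $u_i\ne v_i$; the pairs may overlap. Unless stated otherwise, the pairs are $(s_1,t_1)$ and $(s_2,t_2)$. A {\em linkage} consists of two vertex-disjoint paths from $\{u_1,v_1\}$ to $\{u_2,v_2\}$. It is {\em straight} if it joins $u_1$ to $u_2$ and $v_1$ to $v_2$, and {\em twisted} otherwise. Each path of a linkage contains exactly one vertex of each pair. If linkages of both kinds exist, then the four vertices are distinct.

A {\em decomposition} of $G$ is a family of subgraphs, called {\em parts}, whose edge sets partition $E$. A part $L$ is an {\em $i$-lobe} with {\em port} $x\notin T_i$ if it contains $s_i,t_i,x$ (its {\em feet}, possibly isolated in $L$) and its other vertices are nonterminals lying in no other part. We use two kinds of decomposition.
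\begin{itemize}
\item In a {\em parallel} decomposition every part is a lobe, and every nonterminal port is the port of exactly one $1$-lobe and exactly one $2$-lobe.
\item A {\em series} decomposition is specified by a set $S\subseteq\{1,2\}$ and a part $G_0$, the {\em core}, with pairs $(u_1,v_1)$ and $(u_2,v_2)$. For $i\notin S$ we have $(u_i,v_i)=(s_i,t_i)$. For $i\in S$, the core avoids $T_i$, the vertices $u_i$ and $v_i$ are nonterminals, and each of them is the port of one $i$-lobe. The parts are the core and these $2|S|$ lobes.
\end{itemize}

\begin{theorem}\label{structure}
In $O(m)$ time one can find an obstruction, a parallel decomposition with $O(n)$ parts, or a series decomposition with the following property:
\begin{itemize}
\item[$(*)$] from a straight and a twisted linkage of the core, an obstruction in $G$ can be found in $O(m)$ time.
\end{itemize}
\end{theorem}

The two kinds of decomposition correspond to outcome (iv) and outcomes (i)--(iii) of \cite[Theorem 2.1]{DTYZ}. The difference is that we never look inside the core. We do not even test whether it has linkages of both kinds: the flow routine of Section 3 either succeeds or produces them.

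We need three lemmas. The first is an algorithmic form of Duffin's observation \cite{D} that two edges which lie on cycles in both relative directions are opposite in a Wheatstone bridge.

\begin{lemma}\label{frame}
Given a straight and a twisted linkage, a frame contained in their union can be found in linear time.
\end{lemma}

\noindent{\bf Proof.} Let $P$, $P'$, $Q$, $Q'$ be the given $s_1$-$s_2$, $t_1$-$t_2$, $s_1$-$t_2$ and $t_1$-$s_2$ paths, respectively. We maintain vertices $a\in V(P\cap Q)$ and $b\in V(P'\cap Q')$ such that

(1) $Q[s_1,a)\cup Q'[t_1,b)$ is disjoint from $\Pi:=P[a,s_2]\cup P'[b,t_2]$.

\noindent Initially $a=s_1$ and $b=t_1$. Since $a\ne t_2$ and $b\neq s_2$, there is a first vertex $y$ of $Q(a,t_2]$ in $\Pi$, and a first vertex $z$ of $Q'(b,s_2]$ in $\Pi$. If $y$ is on $P$, replace $a$ by $y$. Otherwise, if $z$ is on $P'$, replace $b$ by $z$. Either step preserves (1) and shrinks $\Pi$. Hence the scans along $Q$ and $Q'$ never move backwards, and after linear time we have $y$ on $P'(b,t_2]$ and $z$ on $P(a,s_2]$. Now
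\[P[a,z]\cup Q'[b,z]\cup P'[b,y]\cup Q[a,y]\]
is a cycle through $a,z,b,y$ in this order. By (1), it forms a frame with the legs $Q[s_1,a]$, $P[z,s_2]$, $Q'[t_1,b]$ and $P'[y,t_2]$. \qed

In the next two lemmas, $B$ is a bridge containing a straight linkage, with $s_1$-$s_2$ path $P$ and $t_1$-$t_2$ path $P'$. Then $K:=B\de T$ is connected, and no two terminals are adjacent in $B$. Let $R$ be a shortest path in $K$ from $P\de T$ to $P'\de T$, with ends $r$ on $P$ and $r'$ on $P'$. The following observation is taken from the proof of \cite[Lemma 2.5]{DTYZ}.

\begin{lemma}\label{other}
If another bridge has $s_1,t_2$ or $t_1,s_2$ among its feet, then an obstruction can be found in $O(m)$ time.
\end{lemma}

\noindent{\bf Proof.} By symmetry, let $W$ be an $s_1$-$t_2$ path in the other bridge, avoiding $t_1$ and $s_2$. Take the cycle $P[s_1,r]\cup R\cup P'[r',t_2]\cup W$, with the nontrivial legs $P[r,s_2]$ and $P'[t_1,r']$. \qed

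Add an edge $s_2t_2$ to $B\de T_1$, and let $D_1$ be the block containing it. Then

(2.1) $D_1$ is $2$-connected and contains $P[r,s_2]\cup R\cup P'[r',t_2]$.

\noindent For a vertex $v$ of $B\de T_1$, all paths in $B\de T_1$ from $v$ to $D_1$ first meet $D_1$ in the same vertex $\pi_1(v)$. We call $\pi_1^{-1}(p)$ the {\em fibre} of $p$. A path in $B\de T_1$ from the fibre of $p$ to the fibre of $q\ne p$ contains $p$ and $q$.

The {\em $1$-portals} are the vertices $\pi_1(v)$, where $v$ is adjacent in $B$ to $s_1$ or $t_1$. Considering the first vertices of $P$ and $P'$ in $D_1$, we see that

(2.2) each of $P(s_1,r]$ and $P'(t_1,r']$ contains a $1$-portal.

\noindent The block $D_2$, the map $\pi_2$ and the $2$-portals are defined symmetrically. All of them can be computed in linear time by depth-first search.

\begin{lemma}\label{lengthen}
Suppose we are given a frame in $B$, with cycle $C$, such that for $i=1,2$, either $T_i\not\subseteq V(C)$ or there are at least three $i$-portals. Then an obstruction can be found in $O(m)$ time.
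\end{lemma}

\noindent{\bf Proof.} If the frame is not an obstruction, we may assume that $s_1,t_1\in V(C)$. Let $M$ and $M'$ be the legs of $s_2$ and $t_2$. Let $A$ and $A'$ be the $s_1$-$t_1$ paths on $C$ that meet $M$ and $M'$, respectively. Put $A_0=A\de T_1$ and $A_0'=A'\de T_1$. Then $Y:=A_0\cup M$ and $Y':=A_0'\cup M'$ are disjoint trees in $B\de T_1$. We use a rerouting step of the kind familiar from proofs of the two paths theorem.

(1) Let $M^*$ and $W$ be disjoint paths in $B\de T_1$, each meeting $A_0$ in its first vertex only. Suppose that $M^*$ avoids $Y'$ and ends at $s_2$, and that $W$ meets $Y'$ in its last vertex only. Then we can find a frame in $B$ whose cycle $C^*$ contains exactly one of $s_1,t_1$. Moreover, $C^*$ contains $s_2$ if and only if $A$ does, and $C^*$ misses $t_2$ if $A'\cup W$ does.

Indeed, let $a$ and $w$ be the first vertices of $M^*$ and $W$. By symmetry, assume that $w$ is on $A(s_1,a)$. The union of $W$, $Y'$ and the edge of $A'$ at $t_1$ is a tree; let $N$ be its $w$-$t_1$ path. Take $C^*=A[w,t_1]\cup N$. The legs are $A[s_1,w]$, $M^*$, the vertex $t_1$, and the path in $Y'$ from $t_2$ to $N$. The last leg ends at an internal vertex of $N$, so the cyclic order is correct. If $t_2$ is outside $A'\cup W$, then it is a leaf of the tree, and so is not on $N$. This proves (1).

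\medskip
{\bf Case 1.} $C$ contains $s_2$ or $t_2$, say $s_2$.

As no two terminals are adjacent in $B$, both $A_0$ and $Y'$ meet $K$. Let $W$ be a shortest path in $K$ between them, and apply (1) with $M^*$ equal to the vertex $s_2$. If $t_2$ is not on $C$, the new frame is an obstruction. Thus, by symmetry, every frame in $B$ with exactly three terminals on its cycle can be turned into an obstruction. If $t_2$ is on $C$, then the new frame is an obstruction or has exactly three terminals on its cycle, so at most one more application of the same step is needed.

\medskip
{\bf Case 2.} $C$ contains neither $s_2$ nor $t_2$.

By hypothesis there are at least three $1$-portals. We first arrange that

(2) the ends of $A_0$ lie in different fibres of $\pi_1$.

If this holds for $A_0'$, interchange $s_2$ and $t_2$. So suppose that the ends of $A_0$ lie in the fibre of $p$, and those of $A_0'$ in the fibre of $p'$. Choose a neighbor $z$ in $B$ of $s_1$ or $t_1$, say of $s_1$, with $\pi_1(z)\notin\{p,p'\}$. Let $Z$ be a shortest path in $K$ from $z$ to $(Y\cup Y')\de T_2$; by symmetry, it ends in $Y$. Then $Y\cup Z$ is a tree that is disjoint from $Y'$ and has $s_2$ as a leaf. Replace $A_0$ by the path in this tree from $z$ to the neighbor of $t_1$ on $A$, and replace $M$ by the path in the tree from $s_2$ to the new $A_0$. The resulting frame is still in Case 2 and satisfies (2).

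By (2), $A_0$ contains two vertices of $D_1$. Since $D_1$ is $2$-connected, it has two disjoint paths from these vertices to $T_2$, and they do not use the added edge $s_2t_2$. So $B\de T_1$ has two disjoint paths from $A_0$ to $X:=V(Y')\cup\{s_2\}$. The leg $M$ is one path from $A_0$ to $X$, and it ends at $s_2$. An augmentation in Menger's theorem keeps the ends that are already used. Hence one augmenting path search yields two disjoint paths from $A_0$ to $X$, meeting these sets in their ends only, one of which ends at $s_2$. Apply (1) to them. Since $s_2$ is not on $A$, the new frame is an obstruction.

In both cases we performed a bounded number of graph searches. \qed

\noindent{\bf Proof of Theorem \ref{structure}.} Compute the bridges. In each bridge with four feet, two augmenting path searches give either a linkage or a vertex $x$ meeting all $T_1$-$T_2$ paths of the bridge. Such an $x$ is not a terminal, because the bridge stays connected when a foot is deleted.

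Suppose that no bridge contains a linkage. A bridge with at most three feet becomes a lobe whose port is a terminal, once missing feet are added as isolated vertices. A bridge with four feet splits at its vertex $x$ into a $1$-lobe and a $2$-lobe with port $x$. This gives a parallel decomposition with $O(n)$ parts.

So let $B$ be a bridge containing a linkage. After renaming $s_2$ and $t_2$ if necessary, the linkage is straight, and we use the notation introduced above. By Lemma \ref{other}, we may assume that no other bridge has $s_1,t_2$ or $t_1,s_2$ among its feet. Then every twisted linkage of $G$ lies in $B$. If another bridge has $s_1,s_2$ or $t_1,t_2$ among its feet, take $S=\emptyset$ and $G_0=G$. Property $(*)$ follows from Lemma \ref{other} with $s_2$ and $t_2$ interchanged. We are left with the case in which

(1) the feet of each bridge other than $B$ all lie in $T_1$ or all lie in $T_2$.

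Let $S$ be the set of those $i$ for which there are exactly two $i$-portals. For $i\in S$, by (2.2) and its mirror image, one of them, $u_i$, lies on $P\de T$ and the other, $v_i$, lies on $P'\de T$. Let $X_i$ be the set of vertices reachable from $T_i$ in $G\de\{u_i,v_i\}$.

By (1) and the definition of portals, each component of $G[X_i\de T_i]$ lies in a bridge other than $B$ with feet in $T_i$, or in $\pi_i^{-1}(u_i)\de\{u_i\}$, or in $\pi_i^{-1}(v_i)\de\{v_i\}$. Consequently,

(2) $X_i$ is disjoint from $D_i$, and in particular from $T_{3-i}$; and

(3) the edges with an end in $X_i$ can be divided between two $i$-lobes, with ports $u_i$ and $v_i$.

Suppose that $S=\{1,2\}$. The mirror image of (2.2) puts $u_2,v_2$ on $P[r,s_2]\cup P'[r',t_2]$. So $u_2,v_2\notin X_1$ by (2.1) and (2), and likewise $u_1,v_1\notin X_2$. Every vertex of $X_2$ is therefore reachable from $T_2$ in $G\de\{u_1,v_1\}$. As $X_1$ misses $T_2$, the sets $X_1$ and $X_2$ are disjoint and no edge joins them. Thus, for every $S$, the lobes in (3) and the core $G_0=G\de\bigcup_{i\in S}X_i$ form a series decomposition.

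It remains to verify $(*)$. A path of a linkage of $G_0$ never contains both $s_i$ and $t_i$, so by (1) it lies in $B$. Given linkages of both kinds, Lemma \ref{frame} gives a frame in $G_0\cap B$ with respect to $(u_1,v_1)$ and $(u_2,v_2)$. If $1\in S$, extend two of its legs by $P[s_1,u_1]$ and $P'[t_1,v_1]$. If $2\in S$, extend the other two by $P[u_2,s_2]$ and $P'[v_2,t_2]$. Apart from their ends in the core, these paths lie in $X_1$ and $X_2$, respectively. We obtain a frame in $B$ whose cycle misses $T_i$ for each $i\in S$. For $i\notin S$ there are at least three $i$-portals, so Lemma \ref{lengthen} applies. \qed

\section{Network Flows}

From now on, graphs may have parallel edges. Fix a reference direction on every edge. A {\em flow} is an integer-valued function $f$ on the edges, a negative value meaning movement against the reference direction. Let $\dv_f(v)$ be the net outflow at $v$. For a vertex set $U$, let $\delta(U)$ be the set of edges with exactly one end in $U$, and let $f^+(U)$ be the total flow on those edges of $\delta(U)$ on which the flow leaves $U$.

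Let $\chi_{ab}$ be the vector that is $1$ at $a$, $-1$ at $b$ and $0$ elsewhere. If $\dv_f=k\chi_{ab}$, then $f$ is an {\em $a$-$b$ flow of value $k$}. We write $f\sqsubseteq g$ if $f(e)$ lies between $0$ and $g(e)$ for all $e$; in that case $|f|+|g-f|=|g|$. Recall the flow decomposition theorem:

(3.1) Every flow $g$ is a sum of unit flows $\sqsubseteq g$, each along a cycle or along a path from a vertex of positive divergence to one of negative divergence.

Accordingly, an integral biflow shipping $(k_1,k_2)$ is represented by $s_i$-$t_i$ flows $f_i$ of value $k_i$ with $|f_1|+|f_2|\le c$. Our algorithms output this form, as in \cite{DTYZ}; a list of weighted paths can be recovered from it in $O(nm)$ time. Similarly, a triflow is represented by three flows, one for each pair of vertices, each vanishing on the edges at the third vertex.

We often need the same routine in many lobes at once. The following remark keeps the number of calls bounded.

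(3.2) Flow calls on several networks can be replaced by a single call. Take their disjoint union, identify all sources, and identify all sinks; a maximum flow restricts to a maximum flow in each network. The same holds for triflow calls.

\begin{lemma}[Hu \cite{Hu}]\label{hu}
Some minimum bicut has the form $\delta(U)$, where $U$ separates $s_1$ from $t_1$ and $s_2$ from $t_2$. Hence it can be found with two flow calls.
\end{lemma}

\noindent{\bf Proof.} Delete a minimum bicut and contract the components of what is left. The pairs $s_1t_1$ and $s_2t_2$ then form a loopless graph with two edges. This graph is bipartite, and one color class gives $U$. \qed

Part (i) of the next lemma is standard. Part (ii) uses the sum-and-difference device and the parity argument from the theory of two-commodity flows \cite{RW,Sa}; it allows us to work with undirected networks only.

\begin{lemma}\label{tools}
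Let $\beta$ be an integral vector on the vertices with total sum $0$, and let $g$ be a flow. Each of the following tasks takes at most two flow calls and linear further time.
\begin{itemize}
\item[(i)] Find a flow $f$ with $|f|\le c$ and $\dv_f=\beta$, or a set $U$ with $\beta(U)>c(\delta(U))$.
\item[(ii)] Find a flow $f\sqsubseteq g$ with $\dv_f=\beta$, or a set $U$ with $\beta(U)>g^+(U)$.
\item[(iii)] If $g$ is an $a$-$b$ flow of value at least $|y_1|+|y_2|$, where $y_1,y_2\in\mathbb Z$, find $a$-$b$ flows $g_1,g_2$ of values $y_1,y_2$ with $|g_1|+|g_2|\le|g|$.
\end{itemize}
In (i) and (ii), the two outcomes exclude each other.
\end{lemma}

\noindent{\bf Proof.} The last assertion is clear. For (i), join a new source to each $v$ with $\beta(v)>0$, and a new sink to each $v$ with $\beta(v)<0$, by an edge of capacity $|\beta(v)|$. Either a maximum flow saturates the new edges, or a minimum cut gives $U$.

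For (ii), direct the edges so that $g\ge0$. Apply (i) with capacities $g$ and the vector $2\beta-\dv_g$. If a set $U$ is returned, then, with $\bar U$ its complement,
\[2\beta(U)-g^+(U)+g^+(\bar U)>g^+(U)+g^+(\bar U),\]
that is, $\beta(U)>g^+(U)$. Otherwise we get $h$ with $|h|\le g$ and $\dv_{g+h}=2\beta$. The edges on which $g+h$ is odd form a subgraph with all degrees even, and $|h|<g$ on these edges. Split this subgraph into cycles and add to $h$ a unit flow around each. Then $f=(g+h)/2$ is integral and as required.

For (iii), use (ii) to find an $a$-$b$ flow $g_1\sqsubseteq g$ of value $|y_1|$, and then an $a$-$b$ flow $g_2\sqsubseteq g-g_1$ of value $|y_2|$. Both exist by (3.1). Negate $g_j$ if $y_j<0$. \qed

Part (iii) lets us {\em substitute} an $a$-$b$ flow of value $p$ for an edge $ab$ of capacity $p$ that is shared by both commodities.

In a network $(J,c)$ with pairs $(u_1,v_1)$ and $(u_2,v_2)$, we say that $(k_1,k_2)\in\mathbb Z_+^2$ satisfies the {\em cut condition} if
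\[c(\delta(U))\ge k_1|\chi_{u_1v_1}(U)|+k_2|\chi_{u_2v_2}(U)|\quad\mbox{for all }U\subseteq V(J).\]
It is known that this condition suffices for an integral biflow in graphs without a frame (Seymour \cite{S81}; see \cite[Chapter 71]{Sch}). In \cite[Section 4]{DTYZ}, the biflow is obtained by uncrossing the paths of a single flow in $O(m^2)$ time. We replace the uncrossing by one more flow computation, whose failure exhibits a linkage.

\begin{lemma}\label{core}
If $(k_1,k_2)$ satisfies the cut condition in $(J,c)$, then with $O(1)$ flow calls and linear further time one can find either an integral biflow shipping $(k_1,k_2)$, or both a straight and a twisted linkage.
\end{lemma}

\noindent{\bf Proof.} By the cut condition, Lemma \ref{tools}(i) gives a flow $g$ with $|g|\le c$ and $\dv_g=k_1\chi_{u_1v_1}+k_2\chi_{u_2v_2}$. Apply Lemma \ref{tools}(ii) with $\beta=k_1\chi_{u_1v_1}$. If it returns $f$, then $(f,g-f)$ is the desired biflow.

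Otherwise we get a set $U$ with $u_1\in U$, $v_1\notin U$ and $g^+(U)<k_1$. Let $X$ be the vertex set of the component of $J[U]$ containing $u_1$, and let $X'$ be that of the component of $J\de U$ containing $v_1$. All flow leaving $X$, and all flow entering $X'$, leaves $U$. Therefore
\[k_1+k_2\chi_{u_2v_2}(X)=\dv_g(X)<k_1\quad\mbox{and}\quad k_1-k_2\chi_{u_2v_2}(X')=-\dv_g(X')<k_1.\]
Thus $v_2\in X$ and $u_2\in X'$, and we find a twisted linkage in $J[X]\cup J[X']$.

Now start again with $u_2$ and $v_2$ interchanged. This gives either a straight linkage or, after the second flow is negated, the desired biflow. \qed

Finally, consider a network $(L,c)$ with three distinguished vertices $x,y,z$. Let $\tau_x$ be the minimum capacity of a cut separating $x$ from the other two, and define $\tau_y$ and $\tau_z$ likewise. The union of two such cuts isolates the third vertex, so

(3.3) $\tau_x\le\tau_y+\tau_z$.

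\noindent A vector $p=(p_{xy},p_{xz},p_{yz})\in\mathbb Z_+^3$ is {\em routable} if there are an $x$-$y$ flow, an $x$-$z$ flow and a $y$-$z$ flow of these values whose absolute values sum to at most $c$. The next lemma is essentially \cite[Lemma 3.2]{DTYZ}.

\begin{lemma}\label{star}
If $p,q\in\mathbb Z_+$ satisfy $p+q\le\tau_x$, $p\le\tau_y$ and $q\le\tau_z$, then $(p,q,0)$ is routable, and the flows can be found with $O(1)$ flow calls and linear further time. In particular, this applies to $(\tau_y,\tau_x-\tau_y,0)$ when $\tau_x\ge\tau_y$.
\end{lemma}

\noindent{\bf Proof.} Put $\beta=p\chi_{xy}+q\chi_{xz}$. If $\beta(U)\ne0$, then $\delta(U)$ separates $x$, $y$ or $z$ from the other two, and $|\beta(U)|$ equals $p+q$, $p$ or $q$, respectively. So Lemma \ref{tools}(i) gives a flow $g$ with $|g|\le c$ and $\dv_g=\beta$. By (3.1) and Lemma \ref{tools}(ii), we can find an $x$-$y$ flow $f\sqsubseteq g$ of value $p$. Then $g-f$ is the $x$-$z$ flow. The last assertion follows from (3.3). \qed

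\section{Algorithm I}

In this section we prove Theorem \ref{main}. The idea of routing as much as possible between $s_i$ and $t_i$ inside each $i$-lobe, and passing on what remains to the port, comes from Sections 5 and 6 of \cite{DTYZ}.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Apply Theorem \ref{structure}, and stop if it returns an obstruction. By Lemma \ref{hu}, find a minimum bicut of $G$; let $\tau$ be its capacity.

For each $i$-lobe $L$, with port $x$, compute $\tau_{s_i}$ and $\tau_{t_i}$ in $L$ with respect to its three feet. Write $T_i=\{a,b\}$ with $\tau_a\ge\tau_b$. Replace $L$ by two edges:
\[ab\ \mbox{ with capacity }\tau_b,\qquad\qquad ax\ \mbox{ with capacity }\tau_a-\tau_b.\]
Let $(G',c')$ be the resulting network, and let $\tau'$ be the minimum capacity of a bicut in it. The lobes have $O(n)$ vertices and at most $m$ edges in total. So by (3.2) this step takes $O(1)$ flow calls and $O(m)$ further time. Within the same bounds,

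(1) an integral biflow in $G'$ can be converted to an integral biflow in $G$ of the same value.

Indeed, Lemma \ref{star} provides in each lobe an $a$-$b$ flow of value $\tau_b$ and an $a$-$x$ flow of value $\tau_a-\tau_b$ that together respect the capacities. We substitute them for the edges $ab$ and $ax$, treating all lobes simultaneously by (3.2).

(2) $\tau\le\tau'$.

To see this, choose $U'$ in $G'$ as in Lemma \ref{hu}. For each lobe, $U'$ separates $a$ from $b$. If $x$ is on the side of $a$, the two new edges contribute $\tau_b$ to $c'(\delta(U'))$. If $x$ is on the side of $b$, they contribute $\tau_a$. In either case the other vertices of the lobe can be placed so that the lobe contributes the same amount. This gives a bicut of $G$ with capacity $\tau'$, proving (2).

No biflow in $G$ has value greater than $\tau$. So by (1) and (2) it suffices to find an integral biflow of value $\tau'$ in $G'$, or an obstruction in $G$.

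\medskip
{\bf Case 1.} The decomposition is parallel.

Then $G'$ consists of edges joining $s_1$ to $t_1$ or $s_2$ to $t_2$, of total capacity $\sigma$, say, and of internally disjoint $T_1$-$T_2$ paths with one or two edges. Call the latter {\em links}, and call the smallest capacity on a link its {\em width}. Let $\mathcal L_1$ consist of the $s_1$-$s_2$ links and the $t_1$-$t_2$ links, and let $\mathcal L_2$ consist of the others. Let $\omega_j$ be the total width of $\mathcal L_j$.

Any link in $\mathcal L_1$ and any link in $\mathcal L_2$ together form an $s_1$-$t_1$ path or an $s_2$-$t_2$ path. Pick a link with unused width from each class, send flow along their union until one of them is exhausted, and repeat as long as possible. Also saturate the edges $s_it_i$. In linear time this gives an integral biflow of value $\sigma+\min\{\omega_1,\omega_2\}$. On the other hand, the edges $s_it_i$ and one narrowest edge from each link in $\mathcal L_j$ form a bicut of capacity $\sigma+\omega_j$. So the value is $\tau'$.

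\medskip
{\bf Case 2.} The decomposition is a series decomposition.

Compute $\tau'$ and the minimum capacity $k_1$ of an $s_1$-$t_1$ cut in $G'$. Put $k_2=\tau'-k_1\ge0$. The union of an $s_2$-$t_2$ cut with a minimum $s_1$-$t_1$ cut is a bicut, so every $s_2$-$t_2$ cut has capacity at least $k_2$. Hence $(k_1,k_2)$ satisfies the cut condition in $G'$. Lemma \ref{core} gives either an integral biflow of value $\tau'$, or linkages of both kinds in $G'$.

Suppose the latter. For $i\in S$, exactly two edges of $G'$ leave $T_i$; one ends at $u_i$ and the other at $v_i$. Every linkage of $G'$ uses both, so these edges match $T_i$ with $\{u_i,v_i\}$. Removing them from our two linkages leaves two linkages of the core, again of different kinds. Property $(*)$ now gives an obstruction. \qed

\begin{corollary}\label{recog}
Whether $G$ is a Seymour graph can be decided in $O(m)$ time plus the time for one instance of the two vertex-disjoint paths problem on a subgraph of $G$.
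\end{corollary}

\noindent{\bf Proof.} Apply Theorem \ref{structure}. Suppose that the decomposition is parallel, or that its core lacks one kind of linkage. Then the above algorithm returns a biflow for every $c$, so $G$ is a Seymour graph. In all other cases $G$ has an obstruction. To test the core, look for a linkage by Menger's theorem; if one is found, test for a linkage of the other kind. \qed

The two disjoint paths problem is solvable in linear time by Kawarabayashi, Li and Reed \cite{KLR}. An earlier algorithm of Tholey \cite{Th} is linear up to an inverse Ackermann factor.

\section{Algorithm II}

When demands are prescribed, a lobe can no longer be replaced by two edges, as it may have to carry flow between all three pairs of its feet. We first show that four numbers describe everything that a lobe can do.

Let $(L,c)$ have distinguished vertices $x,y,z$, and let $\mu$ be the maximum weight of a triflow between them. Regard each edge $e$ as $c(e)$ parallel edges. For disjoint vertex sets $X\ni x$, $Y\ni y$ and $Z\ni z$, define
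\[\kappa(X,Y,Z)=e(X,Y,Z)+\sum_K\left\lfloor |\delta(K)|/2\right\rfloor,\]
where $e(X,Y,Z)$ is the number of edges joining two different sets, and $K$ ranges over the components of $L\de(X\cup Y\cup Z)$.

\begin{theorem}[Mader \cite{M}]\label{mader}
$\mu$ is the minimum of $\kappa(X,Y,Z)$ over all such triples.
\end{theorem}

It is known that three-terminal demand problems reduce to Mader's problem by attaching pendant edges (cf.\ Naves and Seb\H{o} \cite{NS}). We use this reduction to obtain an explicit description.

\begin{lemma}\label{triangle}
A vector $p\in\mathbb Z_+^3$ is routable if and only if
\[p_{xy}+p_{xz}\le\tau_x,\qquad p_{xy}+p_{yz}\le\tau_y,\qquad p_{xz}+p_{yz}\le\tau_z,\qquad p_{xy}+p_{xz}+p_{yz}\le\mu.\tag{5.1}\]
If it is, the three flows can be found with one triflow call and linear further time.
\end{lemma}

\noindent{\bf Proof.} The first three inequalities are clearly necessary. So is the fourth, because a path joining two of $x,y,z$ has a subpath that joins two of them and avoids the third.

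Assume (5.1), and denote its four left-hand sides by $d_x,d_y,d_z$ and $\|p\|$. Form $L^+$ by adding pendant edges $xx'$, $yy'$, $zz'$ with capacities $d_x,d_y,d_z$. We claim that

(1) $L^+$ has a triflow of weight $\|p\|$ between $x',y',z'$.

By Theorem \ref{mader}, it is enough to show that $\kappa(X,Y,Z)\ge\|p\|$ in $L^+$ whenever $x'\in X$, $y'\in Y$ and $z'\in Z$. If $x\in X$, $y\in Y$ and $z\in Z$, then the pendant edges contribute nothing, so $\kappa(X,Y,Z)\ge\mu\ge\|p\|$.

Otherwise, by symmetry, assume that $z\notin Z$ and $q:=p_{yz}\le p_{xz}$. The vector $(p_{xy}+q,\,p_{xz}-q,\,0)$ is routable in $L$ by Lemma \ref{star}. Its loads at $x,y,z$ are $d_x$, $d_y$ and $d_z-2q$. So if the capacity of $zz'$ is lowered by $2q$, the network $L^+$ has a triflow of weight $\|p\|-q$, and the new value of $\kappa(X,Y,Z)$ is at least $\|p\|-q$. Since $z\notin Z$, the lowering reduces $\kappa(X,Y,Z)$ by $2q$ if $z\in X\cup Y$, and by $q$ otherwise. This proves (1).

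As $d_x+d_y+d_z=2\|p\|$, a maximum triflow in $L^+$ has weight $\|p\|$ and saturates the three pendant edges. The numbers $d_x,d_y,d_z$ determine $p$, so its three flows have values $p_{xy},p_{xz},p_{yz}$. Restrict them to $L$. \qed

For a lobe $L$, let $\Delta_L$ be a triangle on its feet. A pair $(y_1,y_2)$ of flows on $\Delta_L$ is {\em admissible} if the vector $p=|y_1|+|y_2|$ satisfies (5.1).

\begin{lemma}\label{mimic}
Let $\beta_1,\beta_2$ be vectors supported on the feet of a lobe $L$. There are flows $f_1,f_2$ in $L$ with $|f_1|+|f_2|\le c$ and $\dv_{f_j}=\beta_j$ if and only if there is an admissible pair $(y_1,y_2)$ with $\dv_{y_j}=\beta_j$. Given the admissible pair, $f_1$ and $f_2$ can be found with $O(1)$ triflow calls and linear further time.
\end{lemma}

\noindent{\bf Proof.} Given $f_1,f_2$, decompose them by (3.1), discard the cycles, and replace each path by the edge of $\Delta_L$ joining its ends. The resulting pair is admissible by Lemma \ref{triangle}. Conversely, route $|y_1|+|y_2|$ by Lemma \ref{triangle}, and substitute the three flows for the edges of $\Delta_L$. \qed

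Admissibility is expressed by (5.1) and the inequalities $p_e\ge\pm y_1(e)\pm y_2(e)$, where the $p_e$ are three auxiliary integer variables. This is a system of bounded size with coefficients $0,\pm1$. To optimize over many such systems, we use the following case of a theorem on $N$-fold integer programming.

\begin{theorem}[Cslovjecsek, Eisenbrand, Hunkenschr\"oder, Rohwedder and Weismantel \cite{CE}]\label{nfold}
Consider the problem of maximizing a linear function of integral vectors $x^1,\dots,x^N$ subject to
\[\textstyle\sum_{j=1}^N A_jx^j=b^0,\qquad B_jx^j=b^j,\qquad 0\le x^j\le u^j\qquad(1\le j\le N).\]
If the dimensions and the absolute values of the entries of the integral matrices $A_j,B_j$ are bounded by a constant, then there is a strongly polynomial algorithm that solves this problem with $N^{1+o(1)}$ arithmetic operations.
\end{theorem}

Inequalities and bounded variables of either sign are brought to this form by slack variables and translation.

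\medskip
\noindent{\bf Proof of Theorem \ref{main2}.} Apply Theorem \ref{structure}, and stop if it returns an obstruction. By (3.2), a bounded number of calls gives the four right-hand sides of (5.1) for all lobes. We set up an integer program that maximizes $w_1k_1+w_2k_2$. Its variables include $k_1,k_2$, with $0\le k_i\le\min\{r_i,c(E)\}$, and an admissible pair $(y_1,y_2)$ on $\Delta_L$ for each lobe $L$. Edges of different triangles are regarded as different. The remaining constraints depend on the decomposition. In both cases all variables are bounded and the zero vector is feasible.

\medskip
{\bf Case 1.} The decomposition is parallel.

Require that $y_i$ be an $s_i$-$t_i$ flow of value $k_i$ in the union of the triangles, for $i=1,2$. By Lemma \ref{mimic}, a pair $(k_1,k_2)$ within the above bounds extends to a feasible solution if and only if some integral biflow in $G$ ships it.

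Group the variables into blocks: one for each lobe whose port is a terminal, one for each two lobes sharing a nonterminal port, and one for $k_1,k_2$. Admissibility and flow conservation at nonterminal ports are constraints within blocks. Only the eight divergence equations at the terminals involve several blocks. So Theorem \ref{nfold} applies with $N=O(n)$. An optimal solution is converted to a biflow by Lemma \ref{mimic} and (3.2).

\medskip
{\bf Case 2.} The decomposition is a series decomposition.

We trade demand against capacity across the sets $\{u_i,v_i\}$, much as in the $2$-cut reduction of Chekuri, Shepherd and Weibel \cite{CSW}. Introduce integer variables $\xi_i$ and $\eta_i\ge0$ for $i=1,2$. Here $\xi_i$ is the amount of commodity $i$ that must travel from $u_i$ to $v_i$ outside the $i$-lobes, and $\eta_i$ is the capacity that the $i$-lobes offer between $u_i$ and $v_i$.

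For $i\notin S$, require $\xi_i=k_i$ and $\eta_i=0$. For $i\in S$, let $W_i$ be the union of the two $i$-lobes, and require that, on the union of their two triangles,

(1) $\dv_{y_i}=k_i\chi_{s_it_i}-\xi_i\chi_{u_iv_i}$ and $\dv_{y_{3-i}}=\eta_i\chi_{u_iv_i}$.

\noindent For a nonempty set $I\subseteq\{1,2\}$, let $\lambda_I$ be the minimum capacity of a cut $\delta(U)$ in $G_0$ such that $U$ separates $u_i$ from $v_i$ precisely for $i\in I$. These numbers are found with $O(1)$ flow calls, by trying all ways of placing $u_1,v_1,u_2,v_2$ inside or outside $U$. For each $I$ for which such a $U$ exists, require

(2) $\sum_{i\in I}(|\xi_i|-\eta_i)\le\lambda_I$.

\noindent Each such constraint amounts to at most four linear inequalities. The program has bounded size, and Theorem \ref{nfold} solves it in constant time. We claim that

(3) if an integral biflow $(f_1,f_2)$ in $G$ ships $(k_1,k_2)$, with $k_i\le r_i$, then $(k_1,k_2)$ extends to a feasible solution.

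For $i\in S$, the subgraph $W_i$ meets the rest of $G$ only in $u_i$ and $v_i$. So the restrictions of $f_i$ and $f_{3-i}$ to $W_i$ have divergences $k_i\chi_{s_it_i}-\xi_i\chi_{u_iv_i}$ and $\pm\eta_i\chi_{u_iv_i}$, for some integers $\xi_i$ and $\eta_i\ge0$. Negate the second restriction if necessary, and apply Lemma \ref{mimic} to both lobes. This gives admissible pairs satisfying (1). For $i=1,2$, the restriction of $f_i$ to $G_0$ has divergence
\[\xi_i\chi_{u_iv_i}\pm\eta_{3-i}\chi_{u_{3-i}v_{3-i}}.\]
For a set $U$ attaining $\lambda_I$, the absolute values of these two divergences on $U$ sum to at most $\lambda_I$. By the triangle inequality they sum to at least the left-hand side of (2). So (3) holds.

Now take an optimal solution of the program. For $i\in S$, Lemma \ref{mimic} gives flows $g_i$ and $h_i$ in $W_i$, with $|g_i|+|h_i|\le c$, that have the first and the second divergence in (1), respectively. Let $G_0^+$ arise from $G_0$ by adding, for each $i\in S$, an edge $u_iv_i$ of capacity $\eta_i$. By (2), the pair $(|\xi_1|,|\xi_2|)$ satisfies the cut condition in $G_0^+$. Apply Lemma \ref{core}.

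If it returns linkages of both kinds, then they lie in $G_0$, since no linkage uses an edge $u_iv_i$. Property $(*)$ then gives an obstruction.

Otherwise, after changing signs where necessary, we have $u_i$-$v_i$ flows $f_i$ of value $\xi_i$ in $G_0^+$ that together respect the capacities. For each $i\in S$, substitute $h_i$ for the added edge $u_iv_i$, and then add $g_i$ to $f_i$. The result is an integral biflow in $G$ shipping $(k_1,k_2)$. By (3), it is optimal. \qed

We close by showing that Mader's number $\mu$ cannot be avoided in Theorem \ref{main2}. Let $(L,c)$ be any network with distinguished vertices $x,y,z$. Put $s_1=x$, $t_1=y$ and $s_2=z$. Form $G$ by adding a new vertex $t_2$ and edges $xt_2$ and $yt_2$, with capacities $\tau_x$ and $\tau_y$.

\begin{theorem}\label{converse}
$G$ is a Seymour graph, and the maximum of $2k_1+3k_2$ over its integral biflows is $2\mu+\tau_x+\tau_y$.
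\end{theorem}

\noindent{\bf Proof.} Every bridge of $G$ has at most three feet. So $G$ has a parallel decomposition, and it is a Seymour graph by the proof of Corollary \ref{recog}.

Consider an integral biflow, and let $h$ be the weight of the path $xt_2y$. All other $s_1$-$t_1$ paths lie in $L$. Every $s_2$-$t_2$ path consists of a path in $L$ from $z$ to $x$ or $y$, followed by a new edge. Hence $k_1-h+k_2\le\mu$ and $2h+k_2\le\tau_x+\tau_y$. Adding twice the first inequality to the second gives the upper bound.

For equality, note that $\max\{\tau_x,\tau_y\}\le\mu\le\tau_x+\tau_y$ and $2\mu\le\tau_x+\tau_y+\tau_z$. By Lemma \ref{triangle}, the vector $(\tau_x+\tau_y-\mu,\ \mu-\tau_y,\ \mu-\tau_x)$ is routable in $L$. Use its $x$-$y$ flow for commodity $1$. Reverse the other two flows and extend them to $t_2$ for commodity $2$. Each new edge then has capacity $\tau_x+\tau_y-\mu$ left, which we use for the path $xt_2y$. Both inequalities are now tight. \qed

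For example, let $L=K_{3,N}$ with unit capacities, where $x,y,z$ form the side of size three. Then $\tau_x=\tau_y=\mu=N$, so every integral biflow in $G$ satisfies $2k_1+3k_2\le4N$. Give weight $1/2$ to each path of length two between two of $x,y,z$, extend the paths from $z$ to $t_2$, and give weight $N/2$ to $xt_2y$. This fractional biflow ships $(N,N)$, as announced in Section 1.

\end{document}
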